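# The local load sharing fiber bundle model in the limit of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the local load sharing fiber bundle approaches the equal load sharing bundle as the dimension $D$ grows. For uniform or exponential thresholds starting at zero, we prove that the area between the two load curves of an infinite bundle is asymptotic to $[\zeta(3)+\zeta(4)]/(2D^4)$. Simulations in one to five dimensions had suggested the exponent $3.5\pm0.1$. The exponent is not universal: it is $3+1/\rho$ for thresholds with Weibull modulus $\rho$. We obtain the amplitude and the scaling function for every $\rho$.

---

Fiber bundles have served as models of the strength of disordered materials since the work of Peirce [1] and Daniels [2]. Much of their appeal is that the mean-field version can be solved exactly [3]. It is harder to say how well that solution describes a bundle in which stress concentrates around cracks. Beyond one dimension this question has mostly been left to simulations.

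The mean-field version is the *equal load sharing* (ELS) model. It has $N$ fibers of unit stiffness with independent thresholds $t_i$, drawn from a cumulative distribution $P$ with inverse $Q$. All survivors carry the same load. When a fraction $p$ of a large bundle has failed, the force per fiber is

$$E(p)=(1-p)\,Q(p).\tag{1}$$

The *local load sharing* (LLS) model goes back to Harlow and Phoenix [4]. We study the history-independent form defined by Sinha, Kjellstadli and Hansen [5] on a periodic hypercubic lattice with $N=L^D$ sites and coordination number $z=2D$. Each cluster $C$ of failed fibers spreads its load evenly over its perimeter $\partial C$ of intact neighbors. At force $\sigma$ per fiber, an intact fiber $i$ carries $\sigma K_i$, where

$$K_i=1+\sum_{C:\ i\in\partial C}r(C),\qquad r(C)=\frac{|C|}{|\partial C|}.\tag{2}$$

The $K_i$ of the intact fibers add up to $N$. After $k=pN$ failures, the fiber with the smallest $t_i/K_i$ fails next, and this smallest value is $\sigma(p)$. We write $\Delta\sigma(p)=E(p)-\langle\sigma(p)\rangle$, where the brackets denote the sample average.

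The main finding of Ref. [5], from simulations with $D\le5$, was that $\Delta\sigma_{\rm area}=\int_0^1\Delta\sigma\,dp$ decays as $D^{-\mu}$ with $\mu=3.5\pm0.1$. Danku, Ódor and Kun [6] simulated a different local rule up to $D=8$ and found that the strength converges exponentially. Kjellstadli et al. [7] examined how sample averaging and shielding affect the LLS curve. We know of no derivation of the law of convergence.

Here we derive it. We assume that $Q$ has a continuous derivative with $0<Q'(u)\le{\rm const}/[u(1-u)]$, and that near zero

$$Q(u)=u^{\alpha}g(u),\qquad \alpha=1/\rho>0,\qquad g\in C^2,\quad g(0)=1 .$$

This covers the Weibull distributions $P=1-\exp(-t^\rho)$. The uniform distribution on $[0,1]$ and the exponential distribution, for which $\mu$ was measured, both have $\rho=1$. Let $\theta(c)$ be the largest root of $\theta=1-e^{-c\theta}$, and put

$$v(c)=c(1-\theta)(1+c\theta),\qquad F(c)=\tfrac12c^{\alpha}\left[(3\rho-1)v-\rho c\,v'\right].\tag{3}$$

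We write $\tilde O(x)$ for a quantity bounded by $x$ times a fixed power of $\ln z$.

*Our result is that, for large $D$ and uniformly in $q\in[0,1]$, every limit point of the left side as $L\to\infty$ satisfies*

$$\int_0^q\Delta\sigma\,dp=z^{-3-\alpha}\left[\int_0^{zq}F(c)\,dc+\tilde O(z^{-1/6})\right].\tag{4}$$

*In particular, as $D\to\infty$,*

$$\Delta\sigma_{\rm area}\sim\frac{2\rho}{(2D)^{3+1/\rho}}\int_0^\infty c^{1/\rho}\,v(c)\,dc ,\tag{5}$$

*and for uniform or exponential thresholds*

$$\Delta\sigma_{\rm area}\sim\frac{\zeta(3)+\zeta(4)}{2D^4}=\frac{1.142\ldots}{D^4}.\tag{6}$$

The mechanism is as follows. While $p$ is of order $1/z$, the factor $K_i$ of a typical fiber makes a few jumps of order $1/z$. An upward jump may break the fiber below the largest force already applied. A downward jump leaves it carrying less than it has already withstood. Either way, a jump $J$ at damage $p$ costs an area $\rho p^{1+\alpha}J^2/2$. To prove this we derive a sum rule, compare the failure process with random percolation, and then count the jumps.

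We refer to $p$ as time, write $B(p)$ for the failed set, and put $u_i=P(t_i)$, $\ell=\ln z$ and $p_0=\ell^2/z$. The symbol $o(1)$ refers to $L\to\infty$ at fixed $D$. A quantity is *negligible* if, after this limit, it is smaller than every power of $1/z$. A set is negligible if its mean density is.

Since $\sigma\le N^{-1}\sum_it_i$, we may discard events of negligible probability. By Markov's inequality, negligible sets then have negligible density in each remaining sample. By Hölder's inequality, they contribute negligibly to averages of $t_i$, $|E'(u_i)|$ and $|\ln(1-u_i)|$.

We begin with the sum rule. Imagine that in each step the force is raised continuously from zero until a fiber fails. Let $\sigma^*$ be the largest force per fiber applied so far, $M_i$ the largest load that fiber $i$ has carried so far, and $m_i=P(M_i)$. Given the history, the $u_i$ of the intact fibers are independent and uniform on $(m_i,1)$. The failure of $i$ therefore has compensator $dm_i/(1-m_i)$, as in counting-process treatments of load sharing [8]. For bounded predictable weights $H_i$,

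$$\sum_{i\in B}H_i(\text{at failure})=\sum_i\int\frac{H_i\,dm_i}{1-m_i}+o(N)\tag{7}$$

uniformly in time, because the difference is a martingale of variance $O(N)$.

The weight $H_i=(1-m_i)Q'(m_i)$ is integrable, so Eq. (7) extends to it by truncation. A failed fiber has $M_i=t_i$, and we get $\sum_{i\notin B}M_i=\sum_{i\in B}E'(u_i)+o(N)$. The same algebra underlies Myerson's revenue formula for auctions [9]. Using $\sum K_i=N$, we obtain

$$E-\sigma=R+U+(\sigma^*-\sigma)+o(1),\tag{8}$$

$$R=E(p)-\frac1N\sum_{i\in B}E'(u_i),\qquad U=\frac1N\sum_{i\notin B}(M_i-\sigma^*K_i).$$

Now apply Eq. (7) with $H_i=\sigma^*-\sigma$, noting that $m_i$ grows only while $\sigma K_i=M_i$. For $z^{-4}\le q\le p_0$ this gives

$$\int_{z^{-4}}^q(E-\sigma)\,dp=\int_{z^{-4}}^qR\,dp+\frac1N\sum_i\Gamma_i+o(1),\tag{9}$$

$$\Gamma_i=\int(M_i-\sigma^*K_i)\,dp+\int\frac{\sigma^*K_i-M_i}{K_i}\,\frac{dm_i}{1-m_i}.\tag{10}$$

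The integrals in Eq. (10) run over the times in $[z^{-4},q]$ at which $i$ is intact. One of the $k+1$ weakest fibers survives $k$ failures, so $\sigma^*\le Q(p)+o(1)$. Times below $z^{-4}$ therefore contribute only $O(z^{-4-4\alpha})$ to Eq. (4).

We next collect what we need about random site percolation. Extend the $u_i$ to $\mathbb Z^D$ and let $W(p)=\{i:u_i\le p\}$. We use three published facts.

1. The threshold is $p_c=1/z+O(z^{-2})$ [10].
2. For $p>p_c$, the percolation probability is at least $(p-p_c)/z$ [11].
3. For fixed $p>p_c$, the density of the largest cluster $I(p)$ of $W(p)$ in a growing box converges in probability to that of the infinite cluster [12].

By the last fact and the ergodic theorem, $I(p)$ and the infinite cluster differ at $o(N)$ sites of the box. We use this for only finitely many $p$ at each $D$.

Let $C_j(p)$ be the cluster of $j$ in $W(p)\cup\{j\}$, and let $\tau_j$ be the time at which it becomes infinite. Both are independent of $u_j$. For $c=zp\le4\ell^2$ and $s=z^{1/3}\ell^2$, we claim

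$$\begin{aligned}
{\rm Prob}(|C_j|>z^2)&\le\theta(c)+\tilde O(1/z),\\
{\rm Prob}(|C_j|>s)&\le\theta(c)+\tilde O(1/z)&&\text{if }c\ge1+\tfrac12z^{-1/6},\\
{\rm Prob}(|C_j|=\infty)&\ge\theta\big(c-\tilde O(z^{-2/3})\big)-\text{negligible}&&\text{if }c\ge1+z^{-1/3}.
\end{aligned}\tag{11}$$

These are quantitative forms of a limit due to Kesten [13]. For $c>1$, expanding $c=-\ln(1-\theta)/\theta$ gives $1-c(1-\theta)\ge\theta/2$, and hence

$$\theta'=\frac{\theta(1-\theta)}{1-c(1-\theta)}\le2.\tag{12}$$

The size of $C_j$ is dominated by that of a Poisson branching process with mean $c'=-z\ln(1-p)=c+\tilde O(1/z)$. That process has exactly $n$ members with probability $O(n^{-3/2}(c'e^{1-c'})^{n-1})$. Summing over $n$ gives both upper bounds.

For the lower bound we use disjoint sublattices, an idea of Ajtai, Komlós and Szemerédi [14]. Let $y_d={\rm Prob}(|C_j(p)|=\infty)$ in dimension $d\le D$, and let $k_0=\lceil\ell^3\rceil$. Up to a negligible probability, the occupied neighbors of $j$ lie on at most $k_0$ axes. The sublattices through them spanned by $d-k_0$ other axes are disjoint and unexplored. Thus

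$$y_d\ge1-\exp(-2dp\,y_{d-k_0})-\text{negligible}.$$

Start from $d_0=D-k_0\lceil z^{1/3}\ell^2\rceil$, and put $c_0=2d_0p=c-\tilde O(z^{-2/3})$ and $\theta_0=\theta(c_0)$. Facts 1 and 2 give $y_{d_0}\ge z^{-3}$. The function $(1-e^{-c_0y})/y$ is convex, and its tangent at $\theta_0$ gives $1-e^{-c_0y}\ge y+y(\theta_0-y)/2$ for $y\le\theta_0$. Since $\theta_0\ge{\rm const}\cdot z^{-1/3}$, the $\lceil z^{1/3}\ell^2\rceil$ iterations give $y_D\ge\theta_0-\text{negligible}$. This proves Eq. (11).

It follows that ${\rm Prob}(\tau_j\ge p_0/4)$ is negligible, and that

$$\int_0^\infty\big|{\rm Prob}(z\tau_j\le c)-\theta(c)\big|\,dc=\tilde O(z^{-2/3}).\tag{13}$$

We now show that $B(p)$ is close to $W(p)$ for $p\le p_0$. An infinite bundle contains arbitrarily unfavorable regions. We collect them in a negligible set $X$, which we enlarge finitely many times. Initially $X$ holds the faces of the box and the $o(N)$ exceptions to Fact 3.

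A negligible set stays negligible if we add any of the following:

- its neighbors;
- all clusters of the sets $W(p)$ that touch it and have at most $z^2$ sites;
- all failed clusters that have a fraction $z^{-2}$ or more of their sites in it.

The last two hold because clusters seen at different times are nested or disjoint, so only the maximal ones need be counted. We may therefore assume that no exception to an earlier statement occurs within distance three of a fiber $i\notin X$. We assume the same for any $W$-cluster of at most $z^2$ sites adjacent to $i$.

Call a cluster *large* if it has more than $S=e^{\ell^2}$ sites. By the Loomis–Whitney inequality [15], $n$ lattice sites span at most $Dn(1-n^{-1/D})\le n\ln n$ bonds. The set $C\cup\partial C$ spans at least $z|C|/2$ bonds. Hence $r(C)\le3\ell^2/z$ unless $C$ is large. At most $N/S$ large clusters are ever born, so at most $N/S$ failures merge two of them. We put these fibers in $X$.

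For $i\notin X$ we may assume that every neighbor of $i$ is adjacent to $I(2p_0)$. This connected set has more than $p_0N$ sites, so it has not failed entirely. Every failed cluster adjacent to $i$ therefore has a site of $I(2p_0)$ on its perimeter, which forces $\sigma r(C)\le Q(2p_0)$. If $i$ fails, it is adjacent to at most one large cluster, so $t_i\le\sigma(1+3\ell^2)+Q(2p_0)$. Consequently $B(p_0)\subset W(\lambda)\cup X$ for some $\lambda=\tilde O(1/z)$ with $\lambda\ge2p_0$.

Let $b=\lceil2\lambda z\rceil=\tilde O(1)$. Call a site *crowded* if it has more than $b$ neighbors in $W(\lambda)\cup B(p_0)$. By the Chernoff bound, crowded sites are negligible. So is the union of the failed clusters in which at least half of the sites have a crowded neighbor. We put these sites and clusters, with their neighbors, in $X$.

In any other cluster, counting bonds gives $z|C|/2\le b(|C|+|\partial C|)$, so that $r(C)\le3b/z$. Thus $K_i\le1+3b^2/z$ outside $X$. Also $N^{-1}\sum_{i\in X}K_i$ is negligible, since an excluded cluster adds only its own size to the sum.

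Every fiber with $t_i<\sigma^*$ has failed, and every failed fiber outside $X$ has $t_i\le\sigma^*(1+3b^2/z)$. Comparing with $|B|=pN$, we find a $\kappa=\tilde O(1/z)$ such that, for $z^{-5}\le p\le p_0$ and intact $i\notin X$,

$$\begin{gathered}
K_i\le1+\kappa,\qquad|P(\sigma^*)-p|\le\kappa p,\qquad|m_i-p|\le\kappa p,\\
W(p-\kappa p)\subset B(p)\subset W(p+\kappa p)\cup X .
\end{gathered}\tag{14}$$

Put $\delta=3\kappa p_0=\tilde O(z^{-2})$. In this stage, a fiber $j\notin X$ fails within a time $\delta$ of $u_j$. Apply Fact 3 on a grid of spacing $\delta$. For $zp\ge1+2z^{-1/3}$, it yields a growing failed cluster $G(p)$ that contains all sites outside $X$ of the infinite cluster of $W(p-2\delta)$. By Eq. (11), $|G|\ge N/z^2$.

This is enough to dispose of the late stage. The set $I(p_0/4)$ has failed by time $p_0/2$. Call a fiber outside $X$ *ordinary* if it and all its neighbors are adjacent to this set. The other fibers have density at most some negligible $y>0$. From time $p_0/2$ on, an intact ordinary fiber borders $G$ and no other cluster. All such fibers have the same factor $K$, with

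$$1/K=|\partial G|/(|G|+|\partial G|)=1-p+O(y).$$

They therefore fail in the order of their thresholds. By counting, the weakest survivor among them has $u=p+O(y)$ when $2p_0/3\le p\le1-\sqrt y$. In this range $\sigma\le E+\text{negligible}$, and $|\sigma-E|$ is negligible whenever an ordinary fiber fails. For $p>1-\sqrt y$, both $E$ and $\sigma\le N^{-1}\sum_{i\notin B}t_i$ are negligible. Hence

$$\int_{p_0}^1\langle|E-\sigma|\rangle\,dp\quad\text{is negligible.}\tag{15}$$

Since $F$ decays exponentially, it remains to prove Eq. (4) for $q\le p_0$.

We need three estimates of $r$ for clusters adjacent to a fiber outside $X$:

$$r=1/z+\tilde O(z^{-5/3})\quad\text{if }|C|\le s,\tag{16}$$

$$|r'-r|\le(z+1)\kappa^2\ln(n'/n)\quad\text{if }C\text{ grows from }n\text{ to }n'\text{ sites},\tag{17}$$

$$r=p+\tilde O(z^{-3/2})\quad\text{if }C\text{ is large}.\tag{18}$$

Two sites have at most two common neighbors, so a cluster of $n$ sites has $n(z-n)\le|\partial C|\le nz$. This gives Eq. (16). Each added site changes the perimeter by between $-1$ and $z$. Therefore $|1/r'-1/r|\le(z+1)(n'-n)/n'$, which gives Eq. (17).

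For Eq. (18) we adapt a standard cluster-counting argument [16]. Take a grid point $a\in[p+\delta,p+2\delta]$. We may assume that all but a fraction $z^{-2}$ of $C$ lies in $W(a)$, while $\partial C$ avoids $W(a-3\delta)$. A given connected set with $n$ sites and $n_\partial\le zn$ perimeter sites has these properties with probability at most $a^n(1-a)^{n_\partial}e^{\tilde O(n/z)}$.

Put $x=n/(n+n_\partial)$. At most $x^{-n}(1-x)^{-n_\partial}$ such sets contain a given site, since cluster probabilities at density $x$ sum to at most one. The relative entropy of $x$ with respect to $a$ is at least $(x-a)^2/[2\max(x,a)]$. The expected number of these sets is thus at most

$$\exp\left\{-n\left[\frac{(x-a)^2}{2x\max(x,a)}-\tilde O(1/z)\right]\right\}.$$

Both $x$ and $a$ are $\tilde O(1/z)$. The bound is therefore below $e^{-n/z}$ unless $|x-a|=\tilde O(z^{-3/2})$. The sum of $e^{-n/z}$ over $n>S$, over $n_\partial$ and over the grid is negligible. We add the offending clusters and their neighbors to $X$, and Eq. (18) follows.

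We can now describe the load history of a typical fiber. Let $\varepsilon=z^{-3/2}$, which is much larger than $\delta$. Call a site $j$ *weak* if $u_j\le2p_0$, and a *coincidence* if $|u_j-\tau_j|\le\varepsilon$. A weak site is *simple* if $1+z^{-1/6}\le z\tau_j\le\ell^2$ and one of the following holds:

- $u_j>\tau_j+\varepsilon$;
- $u_j<\tau_j-\varepsilon$, and $A_j=C_j(\tau_j-\varepsilon)$ has at most $s$ sites and no coincidence on its perimeter.

Only a fraction $\tilde O(z^{-1/6})$ of the weak sites are not simple. Equation (11) gives this for the condition on $\tau_j$. Coincidences have density at most $2\varepsilon$, because $u_j$ and $\tau_j$ are independent. If $|A_j|>s$, then $s<|C_j(p)|<\infty$ during an interval of length $\varepsilon$. By Eq. (11), the expected time for which this holds in the relevant range is $\tilde O(z^{-5/3})$, so the probability is $\tilde O(z^{-1/6})$. Finally, the clusters of at most $s$ sites that ever border a given uncrowded coincidence cover at most $bs$ sites. These have total density at most $2\varepsilon bs=\tilde O(z^{-7/6})$, compared with the density $2p_0$ of weak sites.

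Let $j$ be a simple neighbor of a fiber outside $X$. In the first case above, $j$ belongs to $G$ from the moment it fails. In the second case, its failed cluster stays inside $A_j$ until it joins $G$ in a single step, within $2\varepsilon$ of $\tau_j$.

To see the latter, note that $j\in G$ by time $\tau_j+3\delta$. Suppose that at a time $p\le\tau_j+3\delta$ its cluster contains a site $j'\in\partial A_j$. Then $\tau_j-\varepsilon<u_{j'}\le p+\delta$. Since $j'$ borders $A_j$, we have $\tau_{j'}\le\tau_j<u_{j'}+\varepsilon$. As $j'$ is not a coincidence, $\tau_{j'}<u_{j'}-\varepsilon<p-2\delta$. So $j'$, and with it $j$, already belongs to $G(p)$.

The times $\tau_j$ of the weak neighbors of a fiber are nearly independent. Condition on the $u_j$ of all its neighbors, at most $b$ of which are weak. Choose $b$ axes that contain the weak ones. Let $\tau'_j\ge\tau_j$ be the corresponding time within the sublattice through $j$ spanned by the other axes. The $\tau_j'$ are independent.

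Apply Eq. (13) in dimensions $D$ and $D-b$, and recall that $\tau_j$ is independent of $u_j$. The sum of $\tau_j'-\tau_j$ over the weak neighbors then has mean $\tilde O(z^{-5/3})$. Equation (13) also couples the $z\tau_j'$ to independent variables $\xi_j$ with distribution function $\theta$, at mean distance $\tilde O(z^{-2/3})$. By Markov's inequality,

$$|\tau_j-\xi_j/z|\le\varepsilon\ \text{ for all weak neighbors, with probability }1-\tilde O(z^{-1/6}).\tag{19}$$

Call a fiber $i\notin X$ *regular* if it is not weak, all its weak neighbors are simple, and their times $u_j,\tau_j$ differ by more than $10\varepsilon$ from each other and from $0$ and $q$. By Eqs. (12) and (19), all but a fraction $\tilde O(z^{-1/6})$ of the fibers are regular.

Two failed neighbors of a regular fiber cannot share a cluster other than $G$, since their $\tau_j$ would then be equal. Equations (16) and (18) give

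$$K_i=1+\nu_i/z+p\chi_i+\tilde O(z^{-3/2}).\tag{20}$$

Here $\nu_i$ counts the failed neighbors outside $G$, and $\chi_i$ is the indicator that $i$ borders $G$. We call a change of $(\nu_i,\chi_i)$ a *jump*. Each jump occurs within $2\varepsilon$ of one of the times $u_j,\tau_j$. By Eq. (17), the total variation of $K_i$ between jumps is $\tilde O(1/z)$.

We next show that irregular fibers do not affect Eq. (4). Suppose that the maxima defining $M_i$ and $\sigma^*$ were attained within the last $h$ units of time. Then $|M_i-\sigma^*K_i|$ is at most $\sigma^*$ times the oscillation of $K_i$ in that period. Suppose also that $m_i$ grows by $O(h)$ in a time $h$. Cutting time into blocks of length $h$, we get

$$|\Gamma_i|\le{\rm const}\cdot Q(p_0)\,h\sum_{\rm blocks}{\rm osc}\,K_i ,\tag{21}$$

where each oscillation is taken over a block and its predecessor. By Eq. (14), this applies with $h=\delta$ to every $i\notin X$.

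Divide the clusters into three classes: those that are not large, those with at least $N/z^2$ sites, and the *intermediate* ones. At most $4b$ times does a neighbor of $i$ fail, a pair of adjacent clusters merge, or an adjacent cluster change class. The affected blocks contribute $\tilde O(1/z)$ to the sum in Eq. (21). In the other blocks, clusters of the first two classes contribute $\tilde O(1/z)$ in total, by Eq. (17). Intermediate clusters contribute $\tilde O(z^{-3/2})$ per block, by Eq. (18). If $i$ borders intermediate clusters for a total time $T_i$, then

$$|\Gamma_i|\le\tilde O(z^{-3-\alpha})+\tilde O(z^{-3/2-\alpha})\,T_i .\tag{22}$$

A neighbor $j$ of $i$ in an intermediate cluster lies in a cluster of $W(p+\delta)$ with more than $z^2$ sites. If $zp\ge1+2z^{-1/3}$, it also lies outside the infinite cluster of $W(p-2\delta)$. By Eq. (11), such sites have density $\tilde O(z^{-5/3})$, except in a time window of width $O(z^{-4/3})$ near $1/z$, where the density is $O(z^{-4/3})$. Multiplying by $z$ and integrating, we find that $T_i$ has mean $\tilde O(z^{-5/3})$. The irregular fibers thus contribute $\tilde O(z^{-19/6-\alpha})$ to Eq. (9), which is within the error of Eq. (4).

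To treat the regular fibers we must sharpen Eq. (14). Let $\psi(u)=E'(u)-E'(p)$ for $|u-p|\le\kappa p$, and $\psi=0$ otherwise. The law of large numbers, $|B|=pN$ and Eq. (14) give, up to negligible terms,

$$R=\frac1N\sum_{i\in W(p)}\psi(u_i)-\frac1N\sum_{i\in B}\psi(u_i)=O(\kappa^2p^\alpha).\tag{23}$$

At any time, the fibers that are irregular or have jumped within the last $3\delta$ form a fraction $\tilde O(z^{-1/6})$. This follows from Eq. (19) and the ergodic theorem, applied on the grid. Outside $X$, their $K_i$ has oscillated by at most $\kappa$ during the last $\delta$. For all other fibers it has oscillated by $\tilde O(z^{-3/2})$. Hence $U=\tilde O(z^{-7/6})\,\sigma^*$, and Eq. (8) yields

$$\sigma^*=E(p)\,[1+O(\eta)],\qquad\eta=\tilde O(z^{-7/6}),\tag{24}$$

uniformly for $z^{-5}\le p\le p_0$. For a regular fiber with no jump in the last $\delta$, it follows that $M_i=E(p)K_i[1+O(\eta)]$, or

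$$m_i=p\,\big[1+\rho(K_i-1-p)+O(\eta)\big].\tag{25}$$

We now evaluate $\Gamma_i$ for a regular fiber. At times with no jump in the preceding $3\delta$, Eqs. (24) and (25) allow us to take $h={\rm const}\cdot\eta p_0$ in Eq. (21). These times contribute $\tilde O(z^{-19/6-\alpha})$.

Consider then a jump from $K^-$ to $K^+=K^-+J$ at time $p_*$, and write $E_*=E(p_*)$. By Eq. (24), the force sets a new record within a time $O(\eta p_*)$. Up to errors $O(\eta E_*)$, we have $M_i=E_*K^-$ just before the jump. From the new record until $p_*+3\delta$, we have $M_i=\max\{E_*K^-,E(p)K^+\}$ to the same accuracy. Over this window the two integrals in Eq. (10) are therefore

$$\int_{p_*}^{p_*+3\delta}\big[E_*K^--E(p)K^+\big]_+\,dp\simeq\frac\rho2\,p_*^{1+\alpha}\,[-J]_+^2,$$

$$\int_{E_*K^-}^{E_*\max(K^-,K^+)}\Big(E_*-\frac M{K^+}\Big)P'(M)\,dM\simeq\frac\rho2\,p_*^{1+\alpha}\,[J]_+^2 ,$$

where $[x]_+=\max(x,0)$. We used $E\simeq p_*^\alpha$, $E'\simeq\alpha p_*^{\alpha-1}$ and $P'\simeq\rho p_*^{1-\alpha}$, which hold with relative error $\tilde O(1/z)$ where the integrands are nonzero. All errors are $\tilde O(\eta\delta z^{-\alpha})$. Hence

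$$\Gamma_i=\frac\rho2\sum_{\rm jumps}p_*^{1+\alpha}J^2+\tilde O(z^{-19/6-\alpha}).\tag{26}$$

For $R$, we apply Eq. (7) with $H_i=\psi(m_i)$ to Eq. (23). This gives

$$R=\frac1N\sum_i\int_{m_i}^p\psi(u)\,du+O(\kappa^2p^{1+\alpha}).$$

Each term of the sum is $O(\kappa^2p^\alpha)$. On the support of $\psi$ we have $E''=p^{\alpha-2}[\alpha(\alpha-1)+\tilde O(1/z)]$. Inserting Eq. (25), we find

$$\langle R\rangle=\frac{\rho-1}2\,p^\alpha\big\langle(K_i-1-p)^2\big\rangle_{\rm regular}+\tilde O(z^{-13/6})\,p^\alpha .\tag{27}$$

It remains to average. Up to a probability $\tilde O(1/z)$, the pairs $(a,\xi)=(zu_j,\xi_j)$ of the weak neighbors form a Poisson process with intensity $da\,d\theta(\xi)$. By Eqs. (19) and (20), we may replace $z(K_i-1)$ in Eqs. (26) and (27) by $\nu+c\chi$, within the error of Eq. (4). Here $c=zp$, $\nu$ counts the points with $a\le c<\xi$, and $\chi$ is the indicator of a point with $a\le c$ and $\xi\le c$.

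The variable $\nu$ is Poisson with mean $c(1-\theta)$. Independently, $\chi=1$ with probability $1-e^{-c\theta}=\theta$. So $\nu+c\chi$ has mean $c$ and variance $v(c)$. Its jumps are the following.

| Event | Jump $zJ$ | Rate per unit $c$ |
|---|---|---|
| A neighbor fails away from $G$ | $1$ | $1-\theta$ |
| A neighbor fails and makes the first contact with $G$ | $c$ | $\theta(1-\theta)$ |
| An adjacent cluster joins $G$ and makes the first contact | $c-1$ | $c\theta'(1-\theta)$ |
| An adjacent cluster joins $G$, which is already adjacent | $-1$ | $c\theta'\theta$ |

Summing the squared jumps with these rates and using Eq. (12) gives

$$w(c)=1-\theta+c\theta'(1-c+2c\theta)=\frac{2v}c-v'.$$

By Eqs. (9), (26) and (27), the integrand in Eq. (4) is $\tfrac12c^\alpha[\rho c\,w+(\rho-1)v]$. This equals $F$, and Eq. (4) is proved.

An integration by parts gives $\int_0^\infty F\,dc=2\rho\int_0^\infty c^\alpha v\,dc$, which is Eq. (5). For $\rho=1$, a second one gives

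$$2\int_0^\infty c\,v\,dc=\int_0^1\Big[\tfrac23c^3+\big(\theta-\tfrac12\big)c^4\Big]d\theta .$$

Substituting $\theta=1-e^{-x}$ and $c=x/\theta$, and expanding in powers of $e^{-x}$, we get

$$\begin{gathered}
\int_0^1c^3\,d\theta=3\zeta(2)+3\zeta(3),\qquad\int_0^1c^4\theta\,d\theta=12\zeta(3)+12\zeta(4),\\
\int_0^1c^4\,d\theta=4\zeta(2)+12\zeta(3)+8\zeta(4).
\end{gathered}$$

The total is $8[\zeta(3)+\zeta(4)]$. Dividing by $z^4=16D^4$ completes the proof of Eq. (6).

The amplitude in Eq. (5) is positive for every $\rho$. The two load curves therefore differ in every sufficiently high dimension. This establishes the absence of a finite upper critical dimension in the sense inferred in Ref. [5].

The power law comes entirely from damage of order $1/D$. The argument for Eq. (15) shows that the maxima of the two curves agree beyond all orders in $1/D$. A power law for the area and a much faster convergence of the strength, of the kind seen in Ref. [6] for another rule, thus occur in one and the same model.

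Finally, a fit in low dimensions can be expected to give $\mu<4$. For uniform thresholds the area cannot exceed $\int_0^1E\,dp=1/6$ at $D=1$, whereas $D^4\Delta\sigma_{\rm area}$ tends to $1.142\ldots$. The average exponent between $D=1$ and any large $D$ is therefore below four. Our error bound is too weak to predict the area at $D\le5$, and thresholds with a positive lower cutoff lie outside our assumptions. For the two distributions in which $\mu$ was measured, $3.5$ is an effective exponent and the asymptotic value is exactly $4$.

---

[1] F. T. Peirce, J. Text. Inst. **17**, T355 (1926).

[2] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).

[3] S. Pradhan, A. Hansen and B. K. Chakrabarti, Rev. Mod. Phys. **82**, 499 (2010).

[4] D. G. Harlow and S. L. Phoenix, J. Compos. Mater. **12**, 195 (1978).

[5] S. Sinha, J. T. Kjellstadli and A. Hansen, Phys. Rev. E **92**, 020401 (2015); arXiv:1501.02489.

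[6] Z. Danku, G. Ódor and F. Kun, *Avalanche dynamics in higher dimensional fiber bundle models*, arXiv:1902.10826.

[7] J. T. Kjellstadli et al., *Can local stress enhancement induce stability in fracture processes?* Parts I and II, arXiv:1802.02506 and arXiv:1904.11774.

[8] P. Volf and A. Linka, Kybernetika **37**, 47 (2001); P. H. Kvam and E. A. Peña, J. Am. Stat. Assoc. **100**, 262 (2005).

[9] R. B. Myerson, Math. Oper. Res. **6**, 58 (1981).

[10] M. Heydenreich and K. Matzke, *Expansion for the critical point of site percolation: the first three terms*, arXiv:1912.04584, Theorem 1.1.

[11] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016); arXiv:1502.03050, Sec. 1.2 (site percolation).

[12] M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

[13] H. Kesten, *Asymptotics in high dimensions for percolation*, in *Disorder in Physical Systems* (Oxford University Press, 1990).

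[14] M. Ajtai, J. Komlós and E. Szemerédi, Combinatorica **2**, 1 (1982).

[15] L. H. Loomis and H. Whitney, Bull. Am. Math. Soc. **55**, 961 (1949).

[16] M. Aizenman, H. Kesten and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).
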